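\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\newcommand{\gnfp}{\mathrm{GNFP}}
\newcommand{\unfp}{\mathrm{UNFP}}
\newcommand{\gfp}{\mathrm{GFP}}
\newcommand{\gnf}{\mathrm{GNF}}
\newcommand{\gso}{\mathrm{GSO}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Mid}{\mathit{Mid}}
\newcommand{\twoexp}{\textsc{2-ExpTime}}
\newcommand{\threeexp}{\textsc{3-ExpTime}}

\title{Definability in Guarded Negation Fixpoint Logic\\ without a Width Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that one can decide whether a sentence of guarded negation fixpoint logic is expressible in unary negation fixpoint logic, or more generally with guards from a prescribed subsignature. Earlier procedures required a bound on the width of the defining sentence. The problem is \twoexp-complete, and a triply exponential width is always sufficient and sometimes necessary. Definability in $\gnfp^k$ and in $\unfp^k$, for a given width $k$, is also \twoexp-complete. All of this holds over finite structures as well. Over arbitrary structures, decidability extends to inputs in guarded second-order logic that are invariant under guarded negation bisimulation of bounded width.
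\end{abstract}

\section{Introduction}

Guarded fixpoint logic ($\gfp$)~\cite{GW99}, unary negation fixpoint logic ($\unfp$)~\cite{CS13} and guarded negation fixpoint logic ($\gnfp$)~\cite{BCS15} all combine recursion with a decidable satisfiability problem. They differ in the tuples to which quantification, negation and recursion may be applied. This raises the question of whether a given sentence needs the logic in which it is written. For instance, can a recursion over guarded pairs be replaced by a recursion over single elements?

Benedikt, Bourhis and Vanden Boom~\cite{BBV19} gave effective answers. Their inputs are the sentences of guarded second-order logic ($\gso$) that are invariant under guarded negation bisimulation of some width $l$, a class that includes $\gnfp$. They proved that definability in $\gfp$ is decidable, and \twoexp-complete for inputs in $\gnfp$. They also proved that definability in the width-$k$ fragments $\gnfp^k$ and $\unfp^k$ is decidable for each given $k$. Their method needs $k$, since $k$ fixes the alphabet of the tree codes. They left open definability in $\gnfp$ and $\unfp$ with no restriction on width, the complexity of definability at a given width, and the corresponding questions over finite structures.

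Our main theorem removes the width restriction. For the same class of inputs, definability in $\gnfp$ with any prescribed set of guard relations is decidable, and so in particular is definability in $\unfp$ (Theorem~\ref{thm:gso}). For inputs in $\gnfp$ we obtain the following bounds, both over all structures and over finite structures.
\begin{itemize}
\item Definability without a width bound is \twoexp-complete (Theorem~\ref{thm:main}).
\item A definable sentence has a definition of triply exponential width, and this cannot be lowered by an exponential (Theorems~\ref{thm:main} and~\ref{thm:width}).
\item Definability in $\gnfp^k$ and in $\unfp^k$ is \twoexp-complete, even with $k$ written in binary. So is definability in $\gfp$, which is new for finite structures (Theorem~\ref{thm:fixed}).
\end{itemize}
In one variant our bounds do not match. If both the exact width and a proper set of guard relations are prescribed, and some guard has arity at least three, we prove only a \threeexp{} upper bound.

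We do not search for the width. We study how a sentence reacts when a structure is cut apart and then glued back freely along guarded sets. A definable sentence cannot notice a cut whose two sides overlap widely enough. Conversely, finitely many such cuts reduce a suitable cover of any structure to bounded tree-depth, and on pieces of bounded tree-depth the input sentence can be evaluated with boundedly many variables. Whether some amount of overlap is enough turns out to be a question about a single counter on a tree automaton.

\subsection*{Related work}
The closest work is~\cite{BBV19}, which builds on the back-and-forth method of Gr\"adel, Hirsch and Otto~\cite{GHO02}. We keep its division into a forward and a backward mapping. Boundedness of guarded recursion is studied in~\cite{BOW14,BCCV15}, and rewritability of monadic disjunctive Datalog into monadic Datalog in~\cite{FKL19}. These concern the removal of recursion or of disjunction, rather than a change of guards.

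Several of our tools are borrowed. Evaluating a conjunctive formula piece by piece along a tree decomposition is standard for $\gnfp$~\cite{BCCV15}. The treatment of finite models through bounded strategies and backward paths is due to Boja\'nczyk~\cite{Boj02}; see also~\cite{BB12}. Replacing a counter by an $\omega$-regular condition is an idea from the theory of cost automata~\cite{CL08}. Our cutting strategy is Dvo\v{r}\'ak's Baker game on chordal graphs~\cite{Dvo20}. For finite structures it is combined with the splitter game~\cite{GKS17}, with small witnesses for that game~\cite{OPPT23,FMS25}, and with Otto's acyclic covers~\cite{Ott12}.

\subsection*{Organization}
Section~\ref{sec:prelim} introduces the logics and their games. Section~\ref{sec:amalgam} defines amalgams and gives the forward and backward mappings. Section~\ref{sec:free} treats definability without a width bound, and Section~\ref{sec:fixed} treats a given width. Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:conc} concludes.

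\section{Preliminaries}\label{sec:prelim}

Signatures are finite and relational, with no nullary symbols. Sentences are evaluated in nonempty structures. We write $A[S]$ for the substructure of $A$ induced on $S$, and $\phi(A)$ for the truth value of $\phi$ in $A$. Throughout, $\cK$ is either the class of all structures or the class of finite structures, and equivalence and definability are relative to $\cK$. Exponential bounds may have a polynomial in the top exponent. We use standard facts about parity games and tree automata~\cite{Tho97}.

\subsection{Guarded logics}
Let $\gamma\subseteq\sigma$, and let $r$ be the largest arity in $\sigma$. A \emph{$\gamma$-interface} of a structure is a set with at most one element, or the set of entries of a $\gamma$-fact. These are the strictly $\gamma$-guarded sets of~\cite{BBV19}.

The logic $\gnfp[\sigma,\gamma]$ is built from atoms and equalities by $\wedge$, $\vee$, $\exists$, negations $\alpha\wedge\neg\psi$, and fixpoints $[\mathbf{lfp}_{X,\bar x}.\,\alpha(\bar x)\wedge\psi](\bar y)$ with $X$ positive in $\psi$. Here $\alpha$ is a $\gamma$-atom, an equality or $\top$, and it contains all free variables of $\psi$. We put $\gnfp[\sigma]=\gnfp[\sigma,\sigma]$ and $\unfp[\sigma]=\gnfp[\sigma,\emptyset]$. The fixpoint-free fragment $\gnf$ has the finite model property~\cite{BCS15}. In $\gfp[\sigma,\gamma]$ negation is free, but quantifiers and fixpoints are $\gamma$-guarded. Its sentences are expressible in $\gnfp[\sigma,\gamma]$.

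Width is measured in the strict normal form of~\cite{BBV19}. A formula in this form is a union of existentially quantified conjunctions. The conjuncts are atoms, fixpoint formulas, and formulas $\alpha\wedge\psi$ or $\alpha\wedge\neg\psi$ in which $\alpha$ has exactly the free variables of $\psi$. The fragment $\gnfp^k$ allows at most $k$ variables in each conjunction. All disjuncts of a union are taken to have the same free variables, which is the convention matching the block bisimulation game of~\cite{BBV19}. As there, we assume $k\ge r$.

\subsection{Programs}
It is convenient to replace formulas by their evaluation games. A \emph{program} has finitely many states. Each state $q$ has an owner (Eve or Adam), a priority, a list $\bar x$ of variables, a guard $\alpha_q(\bar x)$, and finitely many rules. The guard is an atom with exactly the variables $\bar x$, and may be omitted if $|\bar x|\le1$. The initial state has no variables.

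A \emph{rule} of $q$ has a head $q(\bar z)$ and a set of \emph{items}, each of which is an atom or a \emph{call} $q'(\bar z')$. Tuples may repeat variables. The guards of the head and of all calls must be among the atoms. The \emph{width} of a program is the largest number of variables in a rule. A \emph{$\gamma$-program} takes all its guards from $\gamma$.

At a position $(q,\bar a)$, the owner of $q$ chooses a rule and a \emph{match}, that is, an assignment that sends the head tuple to $\bar a$ and makes the atoms true. The opponent chooses a call, which gives the next position. A player who cannot move loses. Eve wins an infinite play if the highest priority seen infinitely often is even. The program is true if Eve wins from the initial state.

Sentences of $\gnfp^k[\sigma,\gamma]$ and $\gamma$-programs of width $k$ are effectively equivalent, by the usual correspondence between fixpoints and parity games. In one direction, states are the guarded subformulas, rules are their disjuncts, and negation changes the owner. Equalities are removed by identifying variables. In the other direction, Eve's winning region is a nested fixpoint with one guarded predicate per state. The rules of a state form a union, under a guarded negation if Adam owns the state. A head with repeated variables is handled by testing the equalities and passing to a guarded subformula in which those variables are identified. We therefore identify sentences with programs.

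A program has \emph{scale $n$} if it has at most $2^n$ states, rules and relation symbols, its arities and priorities are at most $n$, and each rule has at most $n$ variables and $n$ items. Passing to disjunctive normal form turns a $\gnfp$ sentence, in exponential time, into a program whose scale is polynomial in its length. Boolean combinations increase the scale only linearly.

\subsection{Covers and graphs of structures}
A homomorphism $g:A'\to A$ is a \emph{$(\gamma,m)$-cover} if the following holds. For every $\gamma$-interface $I$ of $A'$ and every $S\supseteq g(I)$ with $|S|\le m$, there is a homomorphism $s:A[S]\to A'$ such that $gs$ is the identity on $S$ and $sg$ is the identity on $I$. For $m\ge r$ this makes $g$ an isomorphism from $A'[I]$ onto $A[g(I)]$.

\begin{lem}\label{lem:cover}
If $A'\to A$ is a $(\gamma,m)$-cover, then $A'$ and $A$ agree on all $\gamma$-programs of width at most $m$.
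\end{lem}
\begin{proof}
Relate $(q,\bar a)$ to $(q,g(\bar a))$. Matches project along $g$ and lift along $s$, so this is a bisimulation of the games.
\end{proof}

A \emph{graph of structures} $\Gamma$ is a connected loopless multigraph with a base vertex. Each vertex carries a possibly empty structure. Each edge carries an isomorphism between induced substructures of the structures at its ends. Take the tree of non-backtracking walks from the base, place at each walk a copy (a \emph{bag}) of the structure at its last vertex, and glue along the edges. The result is the \emph{realisation} $|\Gamma|$, which we assume nonempty. The bags are induced substructures of $|\Gamma|$ and form a tree decomposition.

Some vertices may be declared \emph{passive}, and the rest are \emph{active}. A passive vertex must have neighbours, all of them active, and each of its edges must be defined on its whole structure.

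For $m\ge r$, let $\Gamma(A,m)$ have an active vertex carrying $A[S]$ for each $S$ with $|S|\le m$. Join distinct $S,S'$ by one edge for each $\sigma$-interface contained in $S\cap S'$, and take a singleton as base. The projection $|\Gamma(A,m)|\to A$ is a $(\sigma,m)$-cover.

\subsection{The local game}
A program can be evaluated on $\Gamma$ directly. At a position $(t,q,\bar a)$, with $\bar a$ in the structure at the vertex $t$, the owner of $q$ chooses a rule whose head matches $\bar a$. This leads to a \emph{fragment position} $(t,\rho,\eta)$ with the same owner. Here $\rho$ is a set of items of the rule, initially all of them, and $\eta$ is a partial assignment of the variables of $\rho$ at $t$, initially given by the head.

If $t$ is passive, the owner moves $(\rho,\eta)$ across an edge of their choice. If $t$ is active, the owner extends $\eta$ at $t$ and partitions $\rho$ into parts that share only assigned variables. Each part is treated in one of two ways.
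\begin{itemize}
\item It is \emph{settled}. It must then be a single, fully assigned item: an atom true at $t$, or a call whose guard is true at $t$.
\item It is \emph{sent} across an edge that is defined on the values of its assigned variables.
\end{itemize}
The opponent continues with a settled call or a sent part, and loses if there is none. The priorities of states are raised by $2$. Fragment positions have priority $1$ if Eve owns them and $0$ otherwise, and the opponent's intermediate choices have priority $0$. Thus an owner who keeps sending forever loses.

\begin{lem}\label{lem:local}
A program is true in $|\Gamma|$ iff Eve wins its local game on $\Gamma$.
\end{lem}
\begin{proof}
The local games on $\Gamma$ and on its tree of walks are bisimilar, so we work on the tree. By determinacy it suffices to show that the winner $W$ of the local game wins on $|\Gamma|$. She simulates a local play.

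Suppose $W$ owns the current state. Until the next call is reached, her strategy generates a finitely branching tree of fragment positions. It has no infinite branch, so it is finite. Its assignments combine into a match, because parts share only assigned variables. She plays this match. Each of its calls is reached by a local play consistent with her strategy.

Suppose the opponent owns the state and plays a match $\mu$. The values of each item lie together in some active bag. In the simulation, let the opponent assign at each active bag all variables whose $\mu$-values lie there, and settle the fully assigned items. The other items are grouped by the next active bag on the way to their values, and sent there. Items sharing an unassigned variable fall in the same group, because the bags containing its value form a subtree. This process ends. Since $W$ is winning, it ends in a settled call, which she plays.

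The simulated play is won by $W$, and the extra priorities $0$ and $1$ do not affect the outcome.
\end{proof}

A strategy for Eve is \emph{bounded} if there is $N$ such that, for every odd $p$, a segment of a consistent play with no priority above $p$ contains $p$ at most $N$ times.

\begin{lem}\label{lem:finite}
Suppose Eve has a bounded winning strategy in the local game of $\Theta$ on $\Gamma$, and $|\Gamma|$ satisfies a $\gnf$ sentence $\delta$. Then $\Theta\wedge\delta$ has a finite model. Consequently, if $\Gamma$ and all its structures are finite, then programs that agree on finite structures agree on $|\Gamma|$.
\end{lem}
\begin{proof}
The simulation above gives a bounded winning strategy on $|\Gamma|$. Store in the states a counter up to $N$ for each odd priority, reset by higher priorities, and let Eve lose on overflow. She wins this safety game. Introduce a predicate for each new state. A $\gnf$ sentence can say that these predicates contain the initial position, and that Eve can stay inside them for one more round. Apply the finite model property to its conjunction with $\delta$.

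For the last statement, a positional winning strategy in a finite parity game is bounded. So every program true in $|\Gamma|$ has a finite model. Apply this to the program saying that the two given programs differ.
\end{proof}

\section{Amalgams and the back-and-forth method}\label{sec:amalgam}

Fix $\gamma\subseteq\sigma$ and a program $\phi$ over $\sigma$ of scale $n$. Unless qualified, \emph{interface} now means $\gamma$-interface.

\subsection{Patches and amalgams}
A \emph{patch} over $A$ is a nonempty structure $C$ with a homomorphism $h:C\to A$ that maps $C[I]$ isomorphically onto $A[h(I)]$ for every interface $I$ of $C$. A map between patches is \emph{over $A$} if it commutes with their maps to $A$.

Form a graph of structures with one active vertex carrying $C$, and a passive vertex carrying $A[J]$ for each image $J$ of an interface. Each interface $I$ of $C$ gives an edge from $C$ to $h(I)$, labelled by $h$. The base is the passive vertex $\emptyset$. The realisation is the \emph{amalgam} $U(C)$. It consists of copies of $C$, glued freely along interfaces with the same image, and each of its interfaces is a passive bag. We write
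\[
\phi[C]:=\phi(U(C)).
\]
For the identity patch, $U(A)=A$. By Lemma~\ref{lem:finite}, programs that are equivalent over $\cK$ have the same value $\phi[C]$ whenever $A,C\in\cK$.

Suppose $C$ is a disjoint union of patches, called its \emph{summands}, each with a rooted tree decomposition. We may replace the active vertex by these trees. Attach each nonempty interface at one node containing it, and join each root to the passive vertex $\emptyset$. The realisation is still $U(C)$.

We use two operations on patches.
\begin{itemize}
\item Let $R_0,R_1$ be disjoint subsets of $V\subseteq C$. The \emph{cut} $C^*$ consists of a copy of $C\setminus R_0$ and a copy of $C\setminus R_1$, with the two copies of each element outside $V$ identified. A \emph{$V$-path} is a path in the Gaifman graph with all its vertices in $V$. The \emph{gap} is the least number of vertices on a $V$-path from $R_0$ to $R_1$, or $\infty$ if there is none. A \emph{$k$-cut} is a cut with gap greater than $k$.
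\item Let $S_0,\dots,S_k\subseteq C$ be pairwise disjoint. The corresponding \emph{$k$-split} is $\bigsqcup_i(C\setminus S_i)$.
\end{itemize}
Both results are patches, and both map to $C$ over $A$. Conversely, every $C[S]$ with $|S|\le k$ maps over $A$ into each $k$-cut and each $k$-split. For a split, $S$ misses some $S_i$. For a cut, each component of the Gaifman graph on $S\cap V$ misses $R_0$ or $R_1$, and is mapped into the corresponding copy.

\begin{lem}\label{lem:sound}
Put $k^*=k$ if $\gamma$ has arity at most two, and $k^*=k+(k+1)r$ otherwise. Let $C,D$ be patches over $A$. Suppose that every induced substructure of either one with at most $k^*$ elements maps homomorphically to the other over $A$. Then $\psi[C]=\psi[D]$ for every $\gamma$-program $\psi$ of width at most $k$.
\end{lem}
\begin{proof}
Relate positions $(q,\bar u)$ in $U(C)$ and $(q,\bar u')$ in $U(D)$ when the tuples have the same image in $A$. Let $S\supseteq\bar u$ have at most $k$ elements. We find a homomorphism $U(C)[S]\to U(D)$ over $A$ sending $\bar u$ to $\bar u'$. By symmetry, the relation is then a bisimulation.

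Take a minimal subtree of the tree of bags that contains the passive bag of $\bar u$, as its root, and a bag for each element of $S$. Its degree is at most $k+1$. By the Helly property of subtrees, its bags contain all facts on $S$. In each of its copies of $C$, keep the elements of $S$ and the interfaces towards the neighbours in the subtree. These are at most $k+(k+1)r$ elements, so they map to $D$ over $A$.

Now work down from the root. The interface through which a copy is entered maps to an interface of $D$ with the same image in $A$. Some copy of $D$ is attached by that interface to the current passive bag of $U(D)$, and we map into this copy. The remaining interfaces determine the next passive bags.

If $\gamma$ has arity at most two, subsets of interfaces are interfaces. We may then intersect every interface with $S$, so that only $k$ elements are kept in each copy.
\end{proof}

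\subsection{Forward mapping}
We code a patch $h:C\to A$ as a structure on $C\sqcup A$. The code has the relations of $A$, a predicate $\mathit{Base}$ for $A$, the graph $H$ of $h$, and a relation $R^\sharp=\{(\bar c,h(\bar c)):\bar c\in R^C\}$ for each $R\in\sigma$. Subsets of $C$ are recorded by unary predicates.

Guarded logics cannot say that $H$ is a function, so we decode in a way that does not require it. Given any structure $M$ in this signature, let $A_M$ be the $\sigma$-structure induced on $\mathit{Base}$. Let the elements of $C_M$ be the \emph{pairs} $(c,a)\in H$, with facts given by the relations $R^\sharp$. The additional unary predicates are read at $c$, and $h$ is the second projection. Call $M$ \emph{well formed} if this defines a patch over $A_M$, with the unary predicates satisfying the required inclusions and disjointness. Apart from nonemptiness, this is a conjunction of exponentially many short guarded universal conditions. So it is expressed by a program of polynomial scale. Decoding the code of a patch returns that patch.

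\begin{lem}[Forward mapping]\label{lem:fwd}
One can construct, in exponential time, a program of scale $\poly(n)$ that holds in a well-formed $M$ iff $\phi[C_M]$ is true. The same holds for $A_M\sqcup C_M$ and for the cut of $C_M$. It holds for the $k$-split with scale $\poly(n+\log k)$.
\end{lem}
\begin{proof}
We express the local game on the graph with a single active vertex. At each reachable position, the assigned values lie in a guarded tuple. This tuple is the argument of the last call, or it lists the interface that was just crossed. Store the fragment, the guard, and the map from assigned variables to variables of the guard in a state. There are exponentially many such states.

A move at the active vertex assigns at most $n$ variables and names at most $n$ interfaces. It is therefore a match of a rule with $O(n^2)$ variables, in which the settled atoms and the guards are the atoms. A move at a passive vertex chooses a guarded tuple of $C_M$ over a given guarded tuple of $A_M$. To obtain a program on $M$, replace each variable ranging over $C_M$ by a pair of variables constrained by $H$.

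An element of one of the derived patches is an element of $A_M$ or $C_M$ together with a tag. Each fact is a fact of $A_M$ or $C_M$, subject to conditions on the tags and the unary predicates. Store the tags in the states, list all choices of tags in the rules, and test negated unary predicates by calls.
\end{proof}

\begin{lem}\label{lem:replace}
There is $m=\poly(n)$, with $m\ge r$, such that $\phi[A'\sqcup B]=\phi[A\sqcup B]$ for every $(\sigma,m)$-cover $g:A'\to A$ and every patch $B$ over $A$.
\end{lem}
\begin{proof}
Let $m$ bound the width of the first program of Lemma~\ref{lem:fwd}. Map the code of $A'\sqcup B$ to the code of $A\sqcup B$, by $g$ on $A'$ and by the identity elsewhere. This is a cover with parameter $m$ for the full signature of the codes. Apply Lemma~\ref{lem:cover}.
\end{proof}

\subsection{Backward mapping}
Let $P_k(A)$ be the disjoint union of all patches over $A$ with universe $\{1,\dots,j\}$, for $1\le j\le k$. It is finite if $A$ is. A structure has \emph{tree-depth at most $d$} if its elements can be arranged in a rooted forest, with at most $d$ elements on each branch, so that the entries of every fact lie on one branch.

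\begin{lem}[Backward mapping]\label{lem:bwd}
For $k\ge r$ one can construct a $\gamma$-program $\psi_k$ of width at most $k$ such that $\psi_k(A)=\phi[P_k(A)]$ for all $A$. Its scale is $(2k)^{\poly(n)}$, and the construction takes time exponential in that bound. Moreover, $\phi[C\sqcup P_k(A)]=\psi_k(A)$ in each of the following cases:
\begin{enumerate}
\item $C$ is a disjoint union of patches with at most $k$ elements;
\item $C$ is a patch of tree-depth at most $d$, and $k\ge\bigl(n4^n(d+1)^n+1\bigr)^d$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider the local game for a disjoint union of patches with tree decompositions. An \emph{offer} at a passive fragment position consists of an edge into a summand $B$ and a positional strategy for the owner on the nodes of $B$. The owner must win every consistent play that never returns to a passive vertex. An \emph{exit} of the offer records the first passive position reached by a consistent play, and the highest priority seen on the way. In the \emph{summary game}, the owner chooses an offer and the opponent chooses an exit, whose priority is then seen.

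The winner of the local game wins the summary game. She offers restrictions of a positional winning strategy. When the opponent makes an offer, she plays her strategy against it. The resulting play must return to a passive vertex, since otherwise both players would win it, and she chooses that exit. So the two games have the same winner. Note also that adding an offer whose exits include those of an existing offer does not change the winner.

Give each summand of $P_k(A)$ a one-node decomposition. An offer is then determined by a structure $B$ with at most $k$ elements and a strategy on $B$, together with a map to $A$. Represent passive positions by states with $\gamma$-guards, as in Lemma~\ref{lem:fwd}. For each $B$ and each offer on it, write a rule whose variables are the elements of $B$ and whose atoms are the facts of $B$. Its head is the entry interface. Its calls are the exits, routed through auxiliary states that carry their priorities.

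We must also force the match to be a patch. For each interface of $B$, and each atom or equality on it that is false in $B$, add a call to a state guarded by that interface. This state belongs to the opponent, who wins there iff the atom or equality is true. The resulting program $\psi_k$ plays the summary game. Each rule has $(2k)^{\poly(n)}$ items, which gives the stated bounds. Repeating a summand adds no new sets of exits, which proves case~1.

For case~2, decompose $C$ along its forest. The summands are the trees, and the bag at $v$ consists of $v$ and its ancestors. Attach each nonempty interface at its deepest element. Consider an offer on a summand $B$. Let $B'$ be the least ancestor-closed set that contains the entry node and, with each node, every child to which the strategy sends a part from that node. A node has at most $4^n(d+1)^n$ fragment positions, and each sends at most $n$ parts. Hence $|B'|\le k$. On $B[B']$ the strategy is still legal and the opponent has fewer moves. So it is an offer with a subset of the original exits.

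Let $C_0$ be the disjoint union of all these small patches, and write $P=P_k(A)$. Then
\[
\phi[C\sqcup P]=\phi[C\sqcup C_0\sqcup P]=\phi[C_0\sqcup P]=\psi_k(A).
\]
For the first equality, give the summands of $C_0$ one-node decompositions, so that they repeat summands of $P$. For the second, give them their inherited decompositions, so that the offers on $C$ are redundant. The third is case~1.
\end{proof}

\section{Identifying $\gnfp$ and $\unfp$ definable sentences}\label{sec:free}

\subsection{A characterization by two tests}
Say that $\phi$ is \emph{absorbing} if $\phi(A)=\phi[A\sqcup B]$ for all patches $B$ over $A$. Say that it is \emph{invariant under $k$-cuts} if $\phi[C]=\phi[C^*]$ for all patches $C$ and all $k$-cuts $C^*$. In both definitions the structures range over $\cK$.

\begin{thm}\label{thm:char}
The sentence $\phi$ is definable in $\gnfp[\sigma,\gamma]$ iff it is absorbing and invariant under $k$-cuts for some $k\ge1$. In that case it is equivalent to $\psi_K$ for some $K\le2^{(2k+2)^{\poly(n)}}$.
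\end{thm}

The proof rests on the following lemma, which is proved in the next subsection.

\begin{lem}\label{lem:cut}
Let $k\ge1$, $m\ge r$ and $d=(2k+2)^m$. Every $A\in\cK$ has a $(\sigma,m)$-cover $A'\in\cK$ that can be turned into a structure of tree-depth at most $d$ by finitely many $k$-cuts.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Suppose $\phi$ is equivalent to a $\gamma$-program of width $j$. By Lemma~\ref{lem:sound}, it is absorbing and invariant under $j^*$-cuts.

Conversely, take $m$ from Lemma~\ref{lem:replace}, and put $d=(2k+2)^m$ and $K=(n4^n(d+1)^n+1)^d$. Given $A\in\cK$, let $A'$ and the final structure $C$ be as in Lemma~\ref{lem:cut}. Write $P=P_K(A)$. Then
\[
\phi(A)=\phi[A\sqcup P]=\phi[A'\sqcup P]=\phi[C\sqcup P]=\psi_K(A).
\]
The four steps use absorption, Lemma~\ref{lem:replace}, invariance under cuts whose sets $V$ avoid $P$, and Lemma~\ref{lem:bwd}.
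\end{proof}

\subsection{Cutting down to bounded tree-depth}
Call a graph \emph{$m$-ordered} if its vertices are well-ordered, the earlier neighbours of each vertex form a clique, and its cliques have at most $m$ vertices. Induced subgraphs inherit this property. Let $H$ be such a graph, connected and with least vertex $o$. Divide it into layers by the distance $\lambda$ from $o$. A \emph{$w$-step} restricts $H$ to $w$ consecutive layers, removes $o$, and passes to a component of what remains. The next claim is a version of Dvo\v{r}\'ak's argument~\cite{Dvo20}.

\begin{clm}\label{clm:baker}
No sequence of $(w+1)^m$ successive $w$-steps ends in a nonempty graph.
\end{clm}
\begin{proof}
An interior vertex of an induced path cannot be later than both its neighbours on the path. So shortest paths from $o$ are increasing, and every neighbour of $v$ in the preceding layer is earlier than $v$. It follows that no earlier neighbour of $v$ lies in a later layer.

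Put $t(0)=0$ and $t(j)=1+w\,t(j-1)$, so that $t(j)\le(w+1)^j$. We show the following by induction on $j$. If $X\subseteq H$ is closed under earlier neighbours and its cliques have at most $j$ vertices, then after $t(j)$ steps the current graph misses $X$. Taking $X=H$ gives the claim.

Let $X_i$ be the part of $X$ in layer $i\ge1$. The last vertex of a clique in $X_i$ has a neighbour in layer $i-1$. That neighbour is earlier, so it lies in $X$ and extends the clique. Hence cliques in $X_i$ have at most $j-1$ vertices. After the first step, at most $w$ of the sets $X_i$ meet the current graph. The first of these is closed under earlier neighbours in the current graph, so it disappears within $t(j-1)$ further steps. The same then applies to the next one, and so on.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
In both cases we choose $A'$ together with a graph $G$ on $A'$ that contains its Gaifman graph. We then maintain a partition of the current structure into a set $Z$ and \emph{pieces}, with these properties.
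\begin{itemize}
\item Each piece is a copy of an induced subgraph of $G$. Two elements outside $Z$ that share a fact lie in the same piece and are adjacent there.
\item $Z$ is a rooted forest, in which elements sharing a fact are comparable.
\item Each piece has a path from a root of $Z$, possibly empty, containing all elements of $Z$ that share a fact with the piece.
\end{itemize}
Initially $Z$ is empty and $G$ is the only piece. Three operations preserve the properties. We may divide a piece into its components. We may cut with $V$ the complement of $Z$, which replaces each piece $H$ by $H\setminus R_0$ and $H\setminus R_1$. We may move one element from each piece to $Z$, appending it to the path of that piece. It suffices to exhaust the pieces in $d$ rounds, using the last operation once per round.

\smallskip\noindent\emph{All structures.}
Let $A'=|\Gamma(A,m)|$, and let $G$ join elements that share a bag. Well-order the elements by the depth of the highest bag containing them, breaking ties arbitrarily. The earlier neighbours of an element lie in its highest bag, so $G$ is $m$-ordered.

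In each round, divide the pieces into components, compute $\lambda$ in each of them, and move its least vertex to $Z$. Then cut with
\[
R_0=\{v:\lambda(v)\equiv0\bmod 2k\},\qquad R_1=\{v:\lambda(v)\equiv k\bmod 2k\}.
\]
This is a $k$-cut. Each component of a new piece results from a $(2k-1)$-step. By Claim~\ref{clm:baker}, $(2k)^m\le d$ rounds suffice.

\smallskip\noindent\emph{Finite structures.}
For a finite graph $H$, let $N_H(c)$ be the subgraph induced on the ball of radius $k$ around $c$. Define the splitter rank by $\rk(\emptyset)=0$ and
\[
\rk(H)=1+\max_{c\in H}\ \min_{v\in N_H(c)}\rk(N_H(c)-v).
\]
By induction, rank does not increase on passing to an induced subgraph. The rank of a graph is the largest rank of a component. A ball lies within $2k+1$ consecutive layers, and we may choose $v=o$ whenever the ball contains $o$. So Claim~\ref{clm:baker} shows that finite $m$-ordered graphs have rank at most $d$.

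Next, there is a function $f$, depending only on $k$, such that a graph of rank at least $t$ has an induced subgraph of rank at least $t$ with at most $f(t)$ vertices~\cite{OPPT23,FMS25}. For the inductive step, choose $c$ such that $\rk(N_H(c)-v)\ge t$ for all $v\in N_H(c)$. Take a small witness $H_0\subseteq N_H(c)$ for rank $t$, and for each $v\in H_0$ a small witness $H_v\subseteq N_H(c)-v$. Add $c$ and shortest paths from $c$ to all these vertices. The resulting subgraph is its own ball around $c$, and deleting any one vertex leaves $H_0$ or some $H_v$ intact. So it has rank at least $t+1$.

We now use Otto's theorem~\cite{Ott12}. For every finite hypergraph and every $N$, there are a finite hypergraph and a map $g$ from its vertices to those of the given one, such that:
\begin{itemize}
\item $g$ maps hyperedges bijectively onto hyperedges;
\item for each hyperedge $e'$ of the new hypergraph and $S$ of the given one, some hyperedge $e''$ satisfies $g(e'')=S$ and $g(e'\cap e'')=g(e')\cap S$;
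\item in the Gaifman graph $G$ of the new hypergraph, every clique lies in a hyperedge, and there is no chordless cycle of length between $4$ and $N$.
\end{itemize}
Apply this with $N=f(d+1)$ to the hypergraph of all subsets of $A$ of size at most $m$. Lifting the facts of $A$ inside each hyperedge gives a finite $(\sigma,m)$-cover $A'$. Induced subgraphs of $G$ with at most $N$ vertices are chordal with cliques of size at most $m$, so they can be $m$-ordered. Hence $\rk(G)\le d$.

In each round, go through all pieces $H$ present at its start, and all $c\in H$. Cut with $R_0$ the set of current copies of $c$, and $R_1$ the set of current copies of vertices of $H\setminus N_H(c)$. These are finitely many $k$-cuts. Afterwards, a nonempty piece descended from $H$ contains a copy of some $c$. At the cut for $c$ it therefore came from the side avoiding $R_1$, so it lies within $N_H(c)$. Move to $Z$ its copy of the vertex $v$ attaining the minimum for $c$, if it has one. The piece now has rank below $\rk(H)$. So $d$ rounds suffice.
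\end{proof}

\subsection{Deciding whether gaps are bounded}
It remains to handle the quantifier ``for some $k$''. The gap is defined as before in any structure with unary predicates $V,R_0,R_1$. An infinite gap counts as unbounded.

\begin{prop}\label{prop:gap}
Given a program $\Theta$ of scale $n$, one can decide in time doubly exponential in $n$ whether it has a model in $\cK$, and whether the gaps of its models in $\cK$ are bounded. If they are bounded, the bound is at most doubly exponential in $n$.
\end{prop}
\begin{proof}
Add a unary predicate $\Mid$, and conjoin the condition that every $V$-path from $R_0$ to $R_1$ meets $\Mid$. This has polynomial scale, and every model expands to satisfy it. We keep the names $\Theta$ and $n$ for the result. Put $R=R_0\cup R_1$. Only elements of $V$ matter below.

\smallskip\noindent\emph{Step 1: an automaton.}
Consider graphs of structures that are trees, with a nonempty root, only active vertices, at most $n$ elements per bag, and a suitable exponential bound on the degree. We require each edge to glue along an interface for the full signature. Annotate such a tree with a positional strategy for Eve. This means a set of positions of the local game that contains the initial one and is closed under Adam's moves, together with a chosen move inside the set at each of Eve's positions. These moves form a directed graph.

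Let $L$ consist of the annotated trees in which no infinite path of this graph has an odd highest recurring priority. If $\cK$ is the class of finite structures, impose the same condition on infinite \emph{backward} paths too. There are exponentially many positions per node, so $L$ is recognised by a two-way universal parity automaton with exponentially many states. By Vardi's theorem~\cite{Var98}, it is recognised by a nondeterministic parity automaton $\mathcal A$ of doubly exponential size with exponentially many priorities. We claim:
\begin{enumerate}
\item[(i)] If $M\in\cK$ satisfies $\Theta$, the realisation of some tree in $L$ maps homomorphically to $M$.
\item[(ii)] If the realisation of some tree in $L$ has gap greater than $k$, so does some model of $\Theta$ in $\cK$.
\end{enumerate}

For (i), Lemmas~\ref{lem:cover} and~\ref{lem:local} give Eve a positional winning strategy on $\Gamma(M,n)$. Lift it to the tree of walks. Keep at each node only the exponentially many children to which her strategy sends parts. This only removes moves of Adam. If $M$ is finite, a bad backward path would project to a cycle with odd highest priority in her winning strategy, which is impossible.

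For (ii) over all structures, the realisation is itself a model. In the finite case, ``the gap exceeds $k$'' is a $\gnf$ sentence and defines a regular set of trees. So we may take the tree to be regular. By Lemma~\ref{lem:finite}, it suffices to show that its strategy is bounded.

Suppose instead that, for some odd $p$, paths with priorities at most $p$ contain $p$ arbitrarily often. No position of priority $p$ repeats on such a path, so these positions occupy arbitrarily many nodes. The degree is bounded, so arbitrarily many of them have distinct last ancestors on a single branch. By the Erd\H{o}s--Szekeres theorem, arbitrarily many occur with these ancestors in monotone order along the path. The path visits each such ancestor between consecutive chosen positions.

Write $y\Rightarrow y'$ if there is a path from $y$ to $y'$ with highest priority $p$. This relation is transitive and definable in monadic second-order logic. We have found arbitrarily long $\Rightarrow$-chains that descend or ascend along a branch. A long enough chain has two members with the same local position, isomorphic subtrees, and contexts of the same monadic type of the relevant rank. The segment between them then repeats forever in the tree. By compositionality, consecutive repetitions are related by $\Rightarrow$ in the same direction. This gives a forbidden forward or backward path, and proves (ii).

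Satisfiability in $\cK$ is now the nonemptiness of $\mathcal A$.

\smallskip\noindent\emph{Step 2: a counter.}
Call two elements of a realisation \emph{linked} if a $V$-path joins them. Every overlap of adjacent bags is a clique in both. So linked elements of a bag are joined by a $V$-path inside that bag, of length less than $n$.

Along a branch $t_0,t_1,\dots$, let $I_j$ be the set of $V$-elements shared by $t_j$ and $t_{j+1}$. A deterministic monitor, initially stopped, keeps a count and a set $X$. At $t_j$ it makes an \emph{immediate check}, of value $0$, if elements of $\Mid$ and $R$ in $t_j$ are linked. It makes a \emph{check} with the current count as value if it is running and $I_{j-1}$ is linked to an element of $R$ in $t_j$. It then updates as follows.
\begin{itemize}
\item If an element of $\Mid$ in $t_j$ is linked to $I_j$, it \emph{restarts}, with count $0$ and $X=I_j$.
\item Otherwise, if it is running and $I_{j-1}$ is linked to $I_j$, it replaces $X$ by $X\cap I_j$. If this is empty, it \emph{ticks}: the count increases and $X$ becomes $I_j$.
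\item Otherwise it stops.
\end{itemize}
The monitor has two properties on trees in $L$.
\begin{enumerate}
\item[(a)] A check of value $c$ yields a $V$-path from $\Mid$ to $R$ of length at most $(c+2)n$.
\item[(b)] If the gap is finite, some check has value less than the gap.
\end{enumerate}
For (a), some element of $X$ survives into the bag of the next tick or check. So each tick adds at most $n$ to the distance, as do the restart and the check.

For (b), take a shortest $V$-path $\pi$ from $R_0$ to $R_1$, and bags containing its ends. Since overlaps are cliques, $\pi$ stays within the bags on the tree path between these two. It meets $\Mid$ in one of them, say $t$. This bag is equal to or above one of the end bags, say $t'$. If $t=t'$, there is an immediate check. Otherwise $\pi$ meets every $I_j$ between $t$ and $t'$, so the monitor runs from $t$ to $t'$ and checks there. The sets $I_j$ at the last restart and at the later ticks are pairwise disjoint, and each meets $\pi$. This proves (b).

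\smallskip\noindent\emph{Step 3: a game.}
Eve builds a tree and a run of $\mathcal A$, while Adam chooses a branch. The positions record the monitor without its count. A \emph{lock} is set at every restart and cleared when the monitor stops. Adam may also clear it at any tick. Eve loses at an immediate check, and at any check made while the lock is set. She wins an infinite play if the run is accepting. She also wins if, from some point on, the lock stays set with no restart and infinitely many ticks.

This is a Rabin game of doubly exponential size with exponentially many pairs. Using index appearance records, it can be solved in doubly exponential time, and the winner has a strategy with doubly exponential memory.

Suppose Eve wins. Let Adam clear the lock at the $k$th tick after each restart. Her strategy then builds a tree in $L$ in which all checks have value at least $k$. By (b) and (ii), the gaps are unbounded.

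Suppose Adam wins, with $N$ pairs of a position and a memory state. He never lets more than $N$ ticks pass under the lock without a restart, since Eve could then repeat a cycle forever and win. So every tree in $L$ has a check of value at most $N$. Put $g=(N+2)n+1$. If a model in $\cK$ had gap greater than $2g+1$, we could reinterpret $\Mid$ as the set of elements at $V$-distance exactly $g$ from $R_0$. It would have distance at least $g$ from $R$. By (i), the same would hold in a tree of $L$, contradicting (a). So all gaps are at most $2g+1$.
\end{proof}

\subsection{Decidability of definability}

\begin{thm}\label{thm:main}
Given $\phi\in\gnfp[\sigma]$ and $\gamma\subseteq\sigma'\subseteq\sigma$, deciding whether $\phi$ is definable in $\gnfp[\sigma',\gamma]$ is \twoexp-complete, both over all structures and over finite structures. Hardness holds already for definability in $\unfp$. If $\phi$ is definable, one can compute a definition of width at most $2^{2^{2^{\poly(|\phi|)}}}$.
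\end{thm}
\begin{proof}
Let $\phi_0$ result from replacing all atoms outside $\sigma'$ by false. Then $\phi$ is definable over $\sigma'$ iff $\phi$ is equivalent to $\phi_0$ and $\phi_0$ is definable as a $\sigma'$-sentence. Proposition~\ref{prop:gap} decides the equivalence, so we may assume $\sigma'=\sigma$.

By Lemma~\ref{lem:fwd}, programs of polynomial scale express that $M$ is well formed and satisfies, respectively,
\[
\phi(A_M)\ne\phi[A_M\sqcup C_M]\qquad\text{and}\qquad\phi[C_M]\ne\phi[C_M^*].
\]
The sentence $\phi$ is absorbing iff the first has no model in $\cK$. A $k$-cut that changes the value of $\phi$ is coded by a model of the second with gap greater than $k$. Conversely, such a model decodes to such a cut, since $V$-paths in $C_M$ project to $V$-walks in $M$. So $\phi$ is invariant under $k$-cuts for some $k$ iff the gaps of the second program are bounded.

Proposition~\ref{prop:gap} decides both conditions, and gives a doubly exponential $k$ in the positive case. Theorem~\ref{thm:char} gives correctness and the width bound. Hardness is Proposition~\ref{prop:hard}.
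\end{proof}

We now pass to the full class of inputs considered in~\cite{BBV19}. A sentence is \emph{$\mathrm{GN}^l$-invariant} if it is preserved by the guarded negation bisimulations of width $l\ge r$ defined there. The class includes, for example, $\gnfp$ with unguarded parameters~\cite{BBV16}.

\begin{thm}\label{thm:gso}
Over all structures, definability in $\gnfp[\sigma',\gamma]$ is decidable for $\mathrm{GN}^l$-invariant $\gso[\sigma]$, given the sentence, $l$, and $\gamma\subseteq\sigma'\subseteq\sigma$. In particular, definability in $\unfp[\sigma']$ is decidable.
\end{thm}
\begin{proof}
Add an $l$-ary relation $G$. For a structure $A$ in the larger signature, let $W(A)$ be its $\{G\}$-guarded unravelling. It has a bag for each finite sequence of $\{G\}$-interfaces starting with $\emptyset$. The bag copies the substructure induced on the last set, and consecutive bags are glued along the intersection of their sets.

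We use two facts from~\cite{BBV19}. First, their forward mapping and $\gfp$ backward mapping (Lemmas~3.1 and~4.1 there) compute from $\phi$ a $\gfp$ sentence $\phi^+$ with $\phi^+(A)=\phi(W(A))$. Second, $\phi$ has the same value on a structure and on its unravelling of width $l$. When $G=A^l$, the $\sigma$-reduct of $W(A)$ is that unravelling, so $\phi^+(A)=\phi(A)$.

We claim that $\phi$ is definable in $\gnfp[\sigma',\gamma]$ iff $\phi^+$ is definable in $\gnfp[\sigma'\cup\{G\},\gamma]$. The latter is decidable by Theorem~\ref{thm:main}. Given a definition of $\phi^+$, replace its $G$-atoms by true. As $G$ is not a guard, the result is a definition of $\phi$.

Conversely, let $\psi$ be a $\gamma$-program defining $\phi$. We use treeification~\cite{BGO14}. An \emph{expansion} of a rule is obtained by identifying variables and adding variables and $G$-atoms, so that the result has a tree decomposition of the following kind. Every bag is a $\{G\}$-interface of the rule, and the head and every atom lie in a bag.

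A match of a rule in $W(A)$ projects to a match in $A$ of an expansion of bounded size. To see this, choose a bag for the head, for each atom and for each variable, and close this set of bags under least common ancestors. Conversely, a match of an expansion in $A$ lifts to $W(A)$ bag by bag, starting from any lift of its head that lies in a bag. Replace every rule by its finitely many expansions of bounded size. The resulting $\gamma$-program is true in $A$ iff $\psi$ is true in $W(A)$, so it defines $\phi^+$.
\end{proof}

\section{Identifying $\gnfp^k$, $\unfp^k$ and $\gfp$ sentences}\label{sec:fixed}

\begin{thm}\label{thm:fixed}
Let the input be $\phi\in\gnfp[\sigma]$, signatures $\gamma\subseteq\sigma'\subseteq\sigma$, and $k$ in binary. The following hold both over all structures and over finite structures.
\begin{enumerate}
\item Definability in $\gnfp^k[\sigma',\gamma]$ is in \threeexp.
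\item It is \twoexp-complete when $\gamma$ has arity at most two. This includes $\unfp^k[\sigma']$.
\item Definability in $\gnfp^k[\sigma']$ is \twoexp-complete.
\item Definability in $\gfp[\sigma',\gamma]$ is \twoexp-complete.
\end{enumerate}
\end{thm}
\begin{proof}
As before, assume $\sigma'=\sigma$. Hardness is Proposition~\ref{prop:hard}.

\smallskip\noindent\emph{Part 1.}
Every nonempty $A[S]$ with $|S|\le k$ occurs as a summand of $P_k(A)$. So $U(P_k(A))\to A$ is a $(\gamma,k)$-cover. If $\phi$ has a definition of width $k$, Lemma~\ref{lem:cover} therefore gives
\begin{equation}\label{eq:canon}
\phi(A)=\phi[P_k(A)]=\psi_k(A)\qquad(A\in\cK).
\end{equation}
Thus $\phi$ is definable at width $k$ iff it is equivalent to $\psi_k$. That program has exponential scale, so Proposition~\ref{prop:gap} tests the equivalence in triply exponential time.

\smallskip\noindent\emph{Part 2.}
We claim that $\phi$ is definable at width $k$ iff it is definable at some width and no $k$-split of a patch in $\cK$ changes its value. Both conditions can be tested in doubly exponential time, by Theorem~\ref{thm:main}, Lemma~\ref{lem:fwd} and Proposition~\ref{prop:gap}. They are necessary by Lemma~\ref{lem:sound}, since here $k^*=k$.

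For sufficiency, let $\phi$ be definable at width $K\ge k$. Then $\phi(A)=\phi[P_K(A)]$ by~\eqref{eq:canon}. In every summand with more than $k$ elements, choose $k+1$ distinct elements and put one in each $S_i$. The resulting split replaces each large summand by smaller ones, and merely repeats each small summand. After $K-k$ splits, all summands have at most $k$ elements, and every summand of $P_k(A)$ is still present. By Lemma~\ref{lem:bwd}, $\phi(A)=\psi_k(A)$.

\smallskip\noindent\emph{Part 3.}
Here $\gamma=\sigma$, and we may assume $k\le n$, since otherwise the answer is yes. Let $C$ be the disjoint union of the nonempty induced substructures of $A$ with at most $k$ elements. Again $U(C)\to A$ is a $(\sigma,k)$-cover, so definability at width $k$ implies $\phi(A)=\phi[C]$. It suffices to express $\phi[C]$ by a program of width $k$ and polynomial scale, and to test that program for equivalence with $\phi$.

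The arguments of every call now form an interface. Modify the local game so that, after a settled call, play moves to the passive vertex of that interface. The proof of Lemma~\ref{lem:local} is unaffected. From a passive fragment position, the owner now chooses at most $k$ elements, including the current interface, and partitions the fragment once. Then play returns to a passive vertex. Such a move is exactly a match of a rule with at most $k$ variables. The atoms of the rule are the settled atoms and the guards of the interfaces involved, and its calls are the remaining parts. These rules have $O(n)$ items, and there are exponentially many of them.

\smallskip\noindent\emph{Part 4.}
Over all structures this is proved in~\cite{BBV19}. For finite $A$, let $\Gamma$ have two active vertices for each interface of $A$. Join any two distinct vertices along the intersection of their sets. Then $|\Gamma|$ is $\gamma$-guarded bisimilar to $A$, so the two agree on $\gfp[\sigma,\gamma]$. If $\phi$ is definable, Lemma~\ref{lem:finite} gives $\phi(A)=\phi(|\Gamma|)$.

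The local game on $\Gamma$ is a program of polynomial scale, as in Lemma~\ref{lem:fwd}. A move tests atoms on the current interface and chooses, separately for each sent part, an interface containing its assigned values. These choices are $\gamma$-guarded quantifications, so the program is expressible in $\gfp[\sigma,\gamma]$. Test it for equivalence with $\phi$ over finite structures.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Complexity}

\begin{prop}\label{prop:hard}
For inputs in $\gnf$, definability in each of $\unfp$, $\unfp^k$, $\gnfp^k$ and $\gfp$ is \twoexp-hard, both over all structures and over finite structures.
\end{prop}
\begin{proof}
Satisfiability for the guarded fragment is \twoexp-hard, and the fragment has the finite model property~\cite{Gra99}. Given a sentence $\chi$ of it, let $k\ge2$ bound its arities. Take a fresh unary $T$ and a fresh binary $E$. Put $\phi=\chi^T\wedge\exists x\,Tx\wedge\theta$, where $\chi^T$ is the relativisation to $T$ and $\theta$ is specified below. If $\chi$ is unsatisfiable, $\phi$ is equivalent to false. Otherwise let $M$ be a finite model of $\chi$, with $T$ true everywhere.

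For $\unfp$ and $\unfp^k$, take $\theta=\exists xy\,(Exy\wedge x\ne y)$. Let $A$ be the disjoint union of $M$ and an $E$-loop. Let $A'$ be the disjoint union of $M$ and two elements carrying all four $E$-facts. The natural map $A'\to A$ is an $(\emptyset,j)$-cover for every $j$, but $\phi$ distinguishes the two structures.

For $\gnfp^k$ and $\gfp$, let $\theta$ assert a closed directed $E$-walk of length $k+1$. Let $A$ and $A'$ be the disjoint unions of $M$ with directed cycles of lengths $k+1$ and $2k+2$. The natural map is a $(\sigma,k)$-cover and induces a guarded bisimulation. Again $\phi$ distinguishes the two structures.

In each case, $\phi$ is definable iff $\chi$ is unsatisfiable.
\end{proof}

\subsection{Width}

\begin{thm}\label{thm:width}
There are $\gnfp$ sentences $\phi_n$ with $O(n^2)$ symbols that are definable in $\unfp$, but are not definable in $\unfp^k$ for $k=2^{2^{2^n}}$, even over finite structures.
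\end{thm}
\begin{proof}
Every relation and fixpoint predicate below has two additional first arguments $u,v$, which we suppress. An \emph{address} is a tuple $\bar a\in\{u,v\}^n$. A positive equality formula $\mathrm{succ}(\bar a,\bar b)$ of length $O(n^2)$ defines the lexicographic successor. We read $B_i(x,\bar a)$ as saying that $x$ has bit $i$ at address $\bar a$. For positive formulas $f,g$, let $\mathrm{scan}(f,g)(x,y)$ be
\[
\Bigl[\mathbf{lfp}_{Y,xy\bar a}.\ G(x,y,\bar a)\wedge\Bigl(g\vee\bigl(f\wedge(\bar a=v^n\vee\exists\bar b\,(\mathrm{succ}(\bar a,\bar b)\wedge Y(x,y,\bar b)))\bigr)\Bigr)\Bigr](x,y,u^n).
\]
Define
\begin{align*}
\mathrm{link}&=\mathrm{scan}\bigl((B_0(x,\bar a)\vee B_1(x,\bar a))\wedge(B_0(y,\bar a)\vee B_1(y,\bar a)),\ \bot\bigr),\\
\mathrm{le}&=\mathrm{scan}\bigl(\textstyle\bigvee_{i}(B_i(x,\bar a)\wedge B_i(y,\bar a)),\ B_0(x,\bar a)\wedge B_1(y,\bar a)\bigr).
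\end{align*}
The sentence $\phi_n$ is $\exists uvx\,(\mathit{Root}(x)\wedge[\mathbf{lfp}_{X,x}.\,N(x)\wedge\xi](x))$, where $\xi$ is
\[
\exists y\,\mathrm{le}(x,y)\ \vee\ \exists yz\,\bigl(E_0(x,y)\wedge E_1(x,z)\wedge\mathrm{link}(x,y)\wedge\mathrm{link}(x,z)\wedge X(y)\wedge X(z)\bigr).
\]

Fix $u,v$ in an arbitrary structure. For each element with a bit at every address, choose one such bit per address. This gives it a number $\nu(x)<2^{2^n}$, with the first address most significant. If $u=v$, there is just one address. If $\mathrm{link}(x,y)$ holds and $\mathrm{le}(x,y)$ fails, then $\nu(y)<\nu(x)$. So an element that enters $X$ at stage $s+1>1$ has a child with a smaller number that enters at stage $s$. The recursion therefore closes within $2^{2^n}$ stages. Each scan unfolds in at most $2^n$ steps. Thus $\phi_n$ is equivalent to an existential positive first-order sentence, which belongs to $\unfp$.

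Let $A$ consist of distinct elements $u,v$ and a complete binary tree with $2^{2^n}$ levels and child relations $E_0,E_1$. All facts begin with $u,v$. The predicate $N$ holds at all nodes, and $\mathit{Root}$ at the root. The bits of a node spell its height. At every address, $G(x,y,\bar a)$ holds when $y$ is a child of $x$, or $x=y$ is a leaf. Then $\exists y\,\mathrm{le}(x,y)$ holds exactly at the leaves. So $A$ satisfies $\phi_n$, and no proper induced substructure does. Also $|A|=k+1$.

Take $\gamma=\emptyset$, and let $C$ be the $k$-split of $A$ by its singletons. In $U(C)$, distinct copies of summands share at most one element. All facts used to witness $\phi_n$ contain the same two distinct elements, so they would lie in one copy of a proper substructure of $A$. Hence $\phi_n[C]$ is false, while $\phi_n[A]$ is true. By Lemmas~\ref{lem:sound} and~\ref{lem:finite}, $\phi_n$ has no definition of width $k$.
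\end{proof}

\section{Conclusions}\label{sec:conc}
Definability in $\gnfp$ and $\unfp$ is decidable without a bound on the width. For inputs in $\gnfp$ it has the same complexity as satisfiability, over both arbitrary and finite structures, although the defining sentence may need triply exponential width.

Some questions remain. When the exact width is prescribed together with a proper guard signature of arity at least three, our bounds are \twoexp{} and \threeexp. The obstacle is that a subset of an interface need not be an interface, so Lemma~\ref{lem:sound} no longer holds with $k^*=k$ by our argument. Our results over finite structures concern inputs in $\gnfp$, and we have not extended them to $\mathrm{GN}^l$-invariant $\gso$. Finally, we have not addressed definability in alternation-free $\gfp$, which was also raised in~\cite{BBV19}.

\end{document}
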